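# Perfectly contractile graphs: beyond Artemis, and a counterexample to the Everett–Reed conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maffray and Trotignon proved that graphs with no odd hole, no long antihole and no prism are perfectly contractile. Everett and Reed conjectured that all even prisms may be allowed. We extend the theorem by allowing every even prism whose triangle edges each lie in a single maximal clique. We then disprove the full conjecture with a graph on 24 vertices that has no even pair. The construction also refutes a conjecture of Hougardy, and shows that recognizing perfectly contractile graphs is coNP-hard.

## Introduction

Suppose that examinations must be scheduled in as few sessions as possible, and that two examinations with a common candidate cannot share a session. This is a graph colouring problem. One way to attack it is to decide that two non-adjacent vertices will get the same colour, merge them, and repeat. A careless merge may cost a colour. Merging an *even pair*, that is, two vertices joined by no induced path of odd length, never does.

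### Perfect graphs

For many classes of perfect graphs, such merges can be continued until a clique remains, which yields an optimal colouring. In the early 1990s, Everett and Reed proposed a characterization of the graphs in which this works for every induced subgraph. The main theorem of Trotignon's thesis [16], obtained with Maffray [14], confirms it for graphs without prisms. We go past that theorem and show that the proposed characterization is false.

**Sections 1 and 2: Basic notions, even pairs.** We fix the terminology and review earlier work.

**Section 3: Beyond Artemis graphs.** We prove perfect contractility for a hereditary class strictly larger than that of Maffray and Trotignon (Theorem 3.1).

**Section 4: Grenoble graphs with no even pair.** We construct infinitely many minimal counterexamples to the conjectures of Everett–Reed and Hougardy (Theorem 4.1).

**Section 5: Recognition problems.** We prove that recognition is coNP-hard for perfectly contractile graphs and coNP-complete for strict quasi-parity graphs (Theorem 5.1).

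## 1. Basic notions

Graphs are finite and simple. *Paths are always induced*, and "contains" refers to induced subgraphs. A vertex *sees* its neighbours and *misses* the other vertices. Two sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is.

A *hole* is an induced cycle of length at least 4. An *antihole* is the complement of a hole. Either is *long* if it has at least five vertices. A *claw* is $K_{1,3}$, and a *diamond* is $K_4$ minus an edge.

A *prism* consists of two disjoint triangles joined by three disjoint paths, its *rungs*, with no other edges. It is *odd* or *even* if all its rungs have that parity. Any other prism contains an odd hole.

A *pyramid* consists of a triangle and three paths joining its vertices to a common apex. The paths are otherwise disjoint, at most one has length 1, and there are no other edges. Two of the paths have the same parity, so a pyramid contains an odd hole.

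A vertex $u$ *dominates* $v\ne u$ if $N(v)\subseteq N(u)\cup\{u\}$. A vertex is *simplicial* if its neighbourhood is a clique. A proper subset $S$ of the vertices, with $|S|\ge2$, is *homogeneous* if each other vertex is complete or anticomplete to $S$. A set is *anticonnected* if it is connected in the complement. A *skew partition* (Chvátal [6]) is a partition of the vertices into a set that is not connected and a set that is not anticonnected.

The following facts are folklore.

**Lemma 1.1.** *Let $F$ be a long hole, a long antihole or a prism.*

*(a) $F$ has no skew partition, and both $F$ and $\overline F$ are 2-connected.*

*(b) $F$ has no clique cutset, dominated vertex, simplicial vertex, homogeneous set or claw.*

*Proof.* Statement (a) is invariant under complementation, so let $F$ be a hole or a prism. Then $F$ is 2-connected. Let $Q$ be the union of two non-empty sets complete to each other. Either $Q$ consists of a vertex and some of its neighbours, or $F$ is a prism and $Q$ is the union of two rungs of length 1. In both cases $F\setminus Q$ is connected and has at least two vertices. This gives (a).

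By (a), there is no clique cutset, and every vertex has two neighbours and two non-neighbours. If $u$ dominates $v$, the cutset $\{u\}\cup N(v)$ gives a skew partition. A simplicial vertex is dominated by its neighbours. If $S$ is homogeneous, some vertex is complete to $S$ and some vertex is anticomplete to $S$. One vertex of $S$, together with the vertices complete to $S$, is then a cutset giving a skew partition. The absence of claws is clear. ∎

## 2. Even pairs

An *even pair* is a pair $\{u,v\}$ of non-adjacent vertices such that all paths between them have even length. *Contracting* it replaces $u$ and $v$ by one vertex with neighbourhood $N(u)\cup N(v)$. The result is denoted by $G/uv$. Fonlupt and Uhry [9] showed that this preserves the chromatic and clique numbers.

Following Bertschi [3], a graph is *contractile* if a sequence of such contractions turns it into a clique. It is *perfectly contractile* if all its induced subgraphs are contractile. It is a *strict quasi-parity* graph if each induced subgraph is a clique or has an even pair. Perfectly contractile graphs are thus strict quasi-parity graphs.

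A *Grenoble graph* ("Artémis pair" in [16]) contains no odd hole, no long antihole and no odd prism. An *Artemis graph* is a Grenoble graph with no prism.

**Conjecture 2.1** (Everett and Reed, see [7]). *A graph is perfectly contractile if and only if it is a Grenoble graph.*

**Conjecture 2.2** (Hougardy, see [7] and [16, Chapter 3]). *Every minimal graph that is not a strict quasi-parity graph is an odd hole, a long antihole or the line graph of a bipartite graph.*

The "only if" part of Conjecture 2.1 holds [12]. The converse is known for planar [12], bull-free [8], claw-free [10] and dart-free graphs [11], and in the following case.

**Theorem 2.3** (Maffray and Trotignon [14]; [16, Lemma 5.1, Theorem 5.2, Corollary 5.3]). *Let $G$ be an Artemis graph. If $t$ is a non-simplicial vertex, then $N(t)$ includes an even pair $\{u,v\}$ of $G$ such that $G/uv$ is an Artemis graph. Moreover, $G$ is perfectly contractile.*

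Later work found an even pair in every non-complete Grenoble graph with no hole of length 4 (Maffray [13], extended in [4]). Abrishami, Chudnovsky and Tang [1] did the same for Grenoble graphs with no balanced skew partition. These results do not establish contractility.

We need two more tools. The first is a special case of statement 10.1 of [5], also reproduced in [13, Theorem 2.3]. Three outcomes of that statement involve a vertex with two neighbours in a triangle of the prism. The remaining one gives the line graph of a bipartite subdivision of $K_4$, which contains an odd prism.

**Theorem 2.4** (Chudnovsky, Robertson, Seymour and Thomas [5]). *Let $K$ be a prism in a Grenoble graph. Let $F$ be a connected set of vertices outside $K$, none of which has two neighbours in a triangle of $K$. Then the neighbours of $F$ in $K$ all lie in one rung or all lie in one triangle.*

The second tool is standard.

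**Lemma 2.5.** *Let $G$ be the union of two contractile induced subgraphs whose intersection is a clique, possibly empty. Then $G$ is contractile. In particular, adding a simplicial vertex preserves contractility.*

*Proof.* A path with both ends in one of the two subgraphs stays in that subgraph. A contraction inside one subgraph does not change the other. We can therefore contract each in turn to a clique. In a union of two cliques, every non-adjacent pair is even, and contracting it gives another such union. ∎

## 3. Beyond Artemis graphs

### 3.1 Plain edges

Call an edge *plain* if the common neighbours of its ends form a clique. Equivalently, it lies in exactly one maximal clique. Let $\mathcal P$ be the class of Grenoble graphs in which every edge of a triangle of a prism is plain.

**Theorem 3.1.** *Every graph in $\mathcal P$ is perfectly contractile.*

The class $\mathcal P$ is hereditary and includes all Artemis graphs. By Lemma 1.1, it also includes the even prism on nine vertices with any Artemis graph substituted for a vertex of degree 2. So it is not covered by the known cases of Conjecture 2.1 listed above.

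The strips used below are a variant of the hyperprism strips of [5]. The idea of working in a smallest strip comes from Maffray [13]. We contract that strip entirely before returning to the induction.

### 3.2 Proof of Theorem 3.1

We prove by induction on the number of vertices that every $G\in\mathcal P$ is contractile. By Theorem 2.3 and Lemma 2.5, we may assume that $G$ contains a prism and has no clique cutset.

Let $K$ be a prism of $G$, with triangles $\Delta_a=\{a_1,a_2,a_3\}$ and $\Delta_b=\{b_1,b_2,b_3\}$, and with rungs $R_i$ from $a_i$ to $b_i$. The rungs have even length. The two triangles lie in unique maximal cliques $Q_a$ and $Q_b$, the *hubs* of $K$. A vertex with two neighbours in a triangle belongs to the corresponding hub.

Put $M=Q_a\cap Q_b$, a set disjoint from $K$. Delete from $G\setminus M$ all edges inside $Q_a$ and all edges inside $Q_b$. The components of the resulting graph $G^-$ are the *strips* of $K$. They depend only on the hubs, and each rung lies in a strip.

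**Lemma 3.2.** *The three rungs of $K$ lie in three different strips.*

*Proof.* Put $A^*=Q_a\setminus M$ and $B^*=Q_b\setminus M$. A *bridge* is a component of $G\setminus(Q_a\cup Q_b)$. As there is no clique cutset, every bridge has a neighbour in $A^*$ and a neighbour in $B^*$. Let $C_i$ be the bridge that includes the interior of $R_i$. The next three claims apply equally to every prism with hubs $Q_a,Q_b$.

(1) *The bridge $C_i$ has no vertex and no neighbour in $R_j$ for $j\ne i$. If a bridge is disjoint from $K$, its neighbours in $K$ lie in one rung or one triangle.*

The second assertion is Theorem 2.4. If the first fails, take a shortest path through $C_i$ from the interior of $R_i$ to another rung. Its interior contradicts Theorem 2.4. This proves (1).

(2) *No vertex of $A^*$ has neighbours in two of the sets $C_i\cup\{b_i\}$. The symmetric statement holds for $B^*$.*

Suppose that $a\in A^*$ has neighbours in these sets for $i=1,2$. By (1), $a\notin\Delta_a$. Join $a$ to $b_1$ through $C_1$, to $b_2$ through $C_2$, and to $b_3$ through $R_3$. Since $a$ has at most one neighbour in $\Delta_b$, these paths form a pyramid. This proves (2).

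(3) *$\Delta_a$ is anticomplete to $B^*$, and $\Delta_b$ is anticomplete to $A^*$.*

Suppose that $a_1$ sees $b\in B^*$. By (2), $b_2$ is the only neighbour of $b$ in $R_2$. Then $a_1$, $b$ and $R_2$ form an odd hole. This proves (3).

Let $\mathcal R$ be the set of paths that form with $R_2,R_3$ a prism with hubs $Q_a,Q_b$. Let $Y$ consist of the ends of these paths and the bridges that include their interiors. By (1), $Y$ is disjoint from $R_2$ and $R_3$.

We show that no edge of $G^-$ leaves $Y$. Any member of $\mathcal R$ can play the role of $R_1$. By symmetry, it is therefore enough to consider edges from $C_1$ to $A^*$ and edges at $a_1$.

Let $a\in A^*$ have a neighbour in $C_1$. By (1)–(3), a path from $a$ to $b_1$ through $C_1$ belongs to $\mathcal R$. So $a\in Y$.

By (3), an edge of $G^-$ at $a_1$ goes to a bridge $C$. We may assume $C\ne C_1$, so $C$ is disjoint from $K$ by (1). If $C$ has a neighbour in $\Delta_b$, then its neighbours in $K$ are exactly $a_1,b_1$, and $C\subseteq Y$.

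Otherwise, choose $b\in B^*$ with a neighbour in $C$. Let $P$ be a shortest path from $b$ to $\Delta_a$ through $C$, and let $a_k$ be its end. No vertex of $C$ has two neighbours in $\Delta_a$. So, by (3), $P\setminus a_k$ is anticomplete to $\Delta_a\setminus\{a_k\}$.

Write $\{j,k,l\}=\{1,2,3\}$. If $b$ had a neighbour in $R_j\setminus b_j$, then $P$, $R_j\setminus b_j$ and $R_l$ would give a pyramid with apex $b$ and triangle $\Delta_a$. The same holds with $j$ and $l$ exchanged. Hence $P,R_j,R_l$ form a prism with hubs $Q_a,Q_b$. Since $a_1$ has a neighbour in $C$, claim (1) for this prism gives $k=1$. Thus $P\in\mathcal R$ and $C\subseteq Y$.

So the strip of $R_1$ avoids $R_2$ and $R_3$. The lemma follows by symmetry. ∎

Now choose $K$ and $R_1$ so that the strip $U$ of $R_1$ is as small as possible. Put

$$A=U\cap Q_a,\qquad B=U\cap Q_b,\qquad C=U\setminus(A\cup B),$$

$$O=V(G)\setminus(U\cup M),\qquad A'=O\cap Q_a,\qquad B'=O\cap Q_b.$$

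Then $R_2$ lies in $O$, and we claim the following.

- **(i)** The sets $A\cup A'\cup M$ and $B\cup B'\cup M$ are cliques. Every edge between $U$ and $O$ joins $A$ to $A'$ or $B$ to $B'$.
- **(ii)** Every path in $O$ from $A'$ to $B'$ with no interior vertex in $A'\cup B'$ is even. In particular, $A'$ is anticomplete to $B'$.
- **(iii)** The sets $U\cup M$ and $U\cup V(R_2)$ induce Artemis graphs.

Property (i) follows from the definition of a strip. Property (ii) holds because such a path forms a hole with $R_1$.

**Lemma 3.3.** *Property (iii) holds.*

*Proof.* Suppose that one of the two graphs contains a prism $K'$, and let $M'$ be the intersection of its hubs. No edge inside $M$ is plain, because $a_1$ and $b_1$ see both its ends. So each triangle of $K'$ meets $U$. By (i), each hub of $K'$ is $Q_a$, $Q_b$ or a subset of $U\cup M$.

If the hubs are $Q_a$ and $Q_b$, then $K'$ meets at most two of its strips, contrary to Lemma 3.2. So we may assume that $Q_b$ is not a hub of $K'$.

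Then $M'\subseteq U\cup M$, and no hub of $K'$ contains $b_2$ or an edge of $R_2$. Hence one strip $U_0$ of $K'$ includes both $R_2$ and $Q_b\setminus M'$. If $Q_a$ is not a hub of $K'$, then $U_0$ also includes $Q_a\setminus M'$.

By Lemma 3.2, some rung of $K'$ lies in a strip $U'\ne U_0$. This strip avoids $R_2$ and $Q_b$, so it meets $U$. It uses no edge between $A$ and $A'$, whether or not $Q_a$ is a hub of $K'$. Thus $U'\subseteq U\setminus B$, contradicting the choice of $U$. ∎

**Lemma 3.4.** *By contracting even pairs and deleting simplicial vertices, $G$ can be reduced to a smaller graph $G^*$ of the following form: $G[O\cup M]$ together with a clique $Z$ that is complete to $A'\cup B'\cup M$ and has no other neighbours.*

*Proof.* We shrink $U$ while maintaining (i)–(iii) and leaving $G[O]$ unchanged. Let $J$ be the current graph, with the same names for its parts.

If a vertex of $U$ is simplicial, delete it. Suppose that $U\ne\emptyset$ and no such vertex exists. An edge between $A$ and $B$ would form an odd hole with $R_2$. So $C\neq\emptyset$, as otherwise every vertex of $U$ would be simplicial. Pick $t\in C$.

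Let $H$ be obtained from $J[U\cup M\cup V(R_2)]$ by making $M$ complete to $R_2$. In $H$, every vertex of $M$ dominates every vertex of $R_2$. By Lemma 1.1 and (iii), $H$ is an Artemis graph. Theorem 2.3 gives an even pair $\{u,v\}\subseteq N(t)\subseteq U\cup M$ of $H$ such that $H/uv$ is an Artemis graph.

We check that this pair is even in $J$. Let $P$ be a path of $J$ from $u$ to $v$. If it avoids $O$, it is a path of $H$. Otherwise let $S$ be a maximal subpath of $P$ in $O$. The vertices just before and after $S$ are non-adjacent, so one lies in $A$ and the other in $B$. Thus $S$ is a path as in (ii).

Every vertex of $A\cup B\cup M$ sees an end of $S$. So $P$ has no further vertex in this set, and hence no further vertex in $O$. Replacing $S$ by $R_2$ gives a path of $H$ with the same parity. So $P$ is even.

Contract $\{u,v\}$. If one of $u,v$ is in $C$, the new vertex takes the place of the other. Otherwise one is in $A$ and the other in $B$. We then put the new vertex in $M$, and its neighbourhood in $O$ is $A'\cup B'$. Properties (i) and (ii) persist. So does (iii), since both of its graphs are induced subgraphs of $H/uv$.

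When $U$ is empty, let $Z$ be the set of vertices that were added to $M$. ∎

From here on, the names of the parts again refer to $G$.

**Lemma 3.5.** *The graph $G^*$ belongs to $\mathcal P$.*

*Proof.* Let $F$ be an odd hole, long antihole or prism of $G^*$ that contains a vertex $z\in Z$. All other vertices of $Z\cup M$ dominate $z$, so $F$ avoids them. The neighbours of $z$ in $F$ therefore lie in the two anticomplete cliques $A'$ and $B'$. They meet both, since $z$ is not simplicial in $F$.

In an antihole on at least seven vertices, every neighbourhood is connected. The antiholes on five and six vertices are a hole and an odd prism. So $F$ is a hole or a prism. Replacing $z$ by $R_1$ gives a hole or prism of $G$ with the same parities.

It follows that $G^*$ is a Grenoble graph. It also follows that a triangle edge $pq$ of a prism of $G^*$ is of one of two kinds.

- It joins $Z$ to $A'$ or to $B'$, say to $A'$. The common neighbours of $p,q$ then lie in the clique $A'\cup M\cup Z$.
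- It is a plain edge of $G$. If $p,q$ have no common neighbour in $Z$, it remains plain. Otherwise we may assume $p,q\in A'\cup M$. Then $a_1$ is a common neighbour of $p,q$ in $G$, so all their other common neighbours in $G$ see $a_1$. Their common neighbours in $G^*$ thus lie in $A'\cup M\cup Z$.

In both cases $pq$ is plain in $G^*$. ∎

By induction, $G^*$ is contractile. By Lemmas 3.4 and 2.5, so is $G$. This proves Theorem 3.1.

## 4. Grenoble graphs with no even pair

Let $\Pi$ be the even prism with triangles $\{a_1,a_2,t\}$ and $\{b_1,b_2,b_3\}$, and with rungs

$$a_1-c_1-b_1,\qquad a_2-c_2-b_2,\qquad t-x-b_3.$$

For $n\ge3$, define $G_n$ as follows.

1. Take $n$ disjoint copies of $\Pi\setminus t$, indexed by superscripts modulo $n$.
2. For each $i$, join $a_1^i$, $a_2^i$ and $x^i$ to all vertices of the other copies.
3. For each $i$, delete the edges $x^{i+1}b_1^i$ and $x^{i+2}b_2^i$.

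**Theorem 4.1.** *The graph $G_n$ is a non-complete Grenoble graph on $8n$ vertices with no even pair. Every proper induced subgraph of $G_n$ is contractile.*

**Corollary 4.2.** *Conjectures 2.1 and 2.2 are false.*

*Proof.* The first is immediate. For the second, $G_n$ is a minimal graph that is not a strict quasi-parity graph. It contains the claw $\{a_1^2,c_1^1,c_2^1,b_3^1\}$, whereas holes, antiholes and line graphs contain no claw. ∎

We prove Theorem 4.1 in a more general form, which Section 5 also uses.

### 4.1 Assemblies

An *assembly* is a graph whose vertices are partitioned into *pieces* $W_i$. Each piece is further partitioned into possibly empty sets $A_i,X_i,D_i$. With $Q_i=A_i\cup X_i$, we require the following.

- $A_i$ is a clique. $X_i$ is a stable set of at most two vertices, anticomplete to $A_i$. The vertices of $X_i$ have the same neighbours in $D_i$.
- For $i\ne j$, the set $Q_i$ is complete to $Q_j$, the set $A_i$ is complete to $D_j$, and $D_i$ is anticomplete to $D_j$.
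- For $i\ne j$, there is at most one non-adjacent pair between $X_i$ and $D_j$. Such a pair is a *gap*.

The *closure* $\widehat W_i$ is the graph induced by $W_i$, together with a new vertex $t$ whose neighbourhood is $Q_i$. Induced subgraphs of assemblies are assemblies.

**Lemma 4.3.** *An assembly whose closures are Grenoble graphs is a Grenoble graph.*

*Proof.* Suppose not. Passing to an induced subgraph, we may assume that the assembly $F$ is itself an odd hole, long antihole or odd prism. It is not included in one piece. We use Lemma 1.1 throughout. As $F$ has no skew partition, at most one $D_i$ is non-empty or at most one $Q_i$ is non-empty.

**Case 1:** *For some $i$, we have $D_j=\emptyset$ for all $j\ne i$.*

Some $Q_j$ with $j\ne i$ is non-empty. At most one edge of $\overline F$ leaves $Q_j$, which contradicts 2-connectivity.

**Case 2:** *For some $i$, we have $Q_j=\emptyset$ for all $j\ne i$.*

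Put $T=\bigcup_{j\ne i}D_j$. Suppose first that there is no gap. Since $T$ is not homogeneous, either $|T|\le1$ or $T=V(F)$. In the first case $\widehat W_i$ contains $F$. In the second, $F$ lies in one piece because it is connected. Both are impossible.

So there is a gap $\{x,d\}$ with $x\in X_i$ and $d\in D_j$. Suppose that $X_i=\{x\}$. A vertex of $A_i$ would dominate $d$, so $A_i=\emptyset$. As $x$ is not a cutvertex, $V(F)=D_j\cup\{x\}$. Then $x$ has only one non-neighbour, a contradiction.

Hence $X_i=\{x,x'\}$. The vertex $x'$ is complete to $D_j$ and does not dominate $d$, so there is some $u\in A_i$. No vertex sees all of $x,x',u$, because $F$ has no claw. So every vertex of $T$ is in a gap, and $T$ is stable. Since $u$ is complete to $T$, we get $|T|\le2$. Since $x'$ does not dominate $x$, we have $T=\{d,d'\}$, where $\{x',d'\}$ is a gap.

Besides $d'$, the vertex $x$ has a neighbour $w\in D_i$. It sees $x'$, and therefore misses $u$. Thus $x,d',u,d,x',w$ form a hole of length 6, so $F$ must be a prism.

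A prism has no diamond. Hence $A_i=\{u\}$, and no vertex of $D_i$ sees both $w$ and a vertex of $X_i$. No edge of our hole then lies in a triangle. This is impossible in a prism. ∎

**Lemma 4.4.** *In an assembly $G$, each of the following pairs is even, and contracting it gives an assembly with no new gap.*

*(a) The pair $X_i=\{x,x'\}$. The new vertex is placed in $X_i$ and lies in no gap.*

*(b) An even pair $\{u,v\}$ of $\widehat W_i$, where $|X_i|\le1$, $u\in A_i$, and either $v\in X_i$, or $v\in D_i$ is anticomplete to $X_i$ and lies in no gap. The new vertex is placed in $A_i$, and the new closure is $\widehat W_i/uv$.*

*Proof.* The assertions about the contracted graph follow from the definition. Let $P$ be a path of length at least 3 between the two vertices. It avoids their common neighbours, so it avoids $Q_j$ for all $j\ne i$. Put $T=\bigcup_{j\ne i}D_j$.

(a) The second and penultimate vertices of $P$ lie in $T$. Start from $x$. The second vertex lies in some $D_j$ and misses $x'$, so $x$ is complete to $D_j$. The third vertex therefore lies in $A_i$, and it sees the penultimate vertex. So $P$ has length 4.

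(b) If $P$ avoids $T$, it is a path of $\widehat W_i$. Otherwise, since $u$ is complete to $T$, the only vertex of $P$ in $T$ is the neighbour $d$ of $u$. The next vertex lies in $X_i$, so $d$ is complete to $Q_i$. Replacing $d$ by $t$ gives a path of $\widehat W_i$. In both cases $P$ is even. ∎

### 4.2 Plans

A *plan* $\sigma$ consists of finitely many disjoint sets $X_i$, each of size 1 or 2, and two disjoint subsets $S_1(i),S_2(i)$ of $\bigcup_{j\ne i}X_j$ for each $i$. We require that $S_1(i)\cup S_2(i)$ contain at most one element of each $X_j$.

The plan defines an assembly $G(\sigma)$. Its piece $W_i$ is a copy of $\Pi\setminus t$ in which $x$ is replaced by the stable set $X_i$, with

$$A_i=\{a_1^i,a_2^i\},\qquad D_i=\{c_1^i,c_2^i,b_1^i,b_2^i,b_3^i\}.$$

Its gaps are the pairs $\{y,b_s^i\}$ with $s\in\{1,2\}$ and $y\in S_s(i)$.

A non-empty set $L\subseteq\bigcup_iX_i$ is *closed* if:

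- it contains at most one element of each $X_i$;
- whenever it meets $X_i$, it meets both $S_1(i)$ and $S_2(i)$.

For a closed set $L$, let $V_L$ be the union of $L$ and all sets $A_i\cup D_i$ for which $L$ meets $X_i$.

**Theorem 4.5.** *Let $\sigma$ be a plan.*

*(a) $G(\sigma)$ is a Grenoble graph.*

*(b) If $L$ is closed, then $V_L$ induces a non-complete graph with no even pair.*

*(c) An induced subgraph $H$ of $G(\sigma)$ that includes no set $V_L$ is contractile.*

*Proof.* **(a)** The prism $\Pi$ is a Grenoble graph. Each closure is $\Pi$, possibly with $x$ duplicated. The two copies of $x$ dominate each other, so by Lemma 1.1 each closure is a Grenoble graph. Apply Lemma 4.3.

**(b)** We work in the graph induced by $V_L$, which has at least three pieces. Write $x^i$ for the element of $L\cap X_i$. We exhibit an odd path for each of the three kinds of non-adjacent pair.

*Two vertices of the same piece.* The piece $W_i$, together with a vertex $c_1^j$ of another piece, induces $\Pi$. Up to automorphisms of $\Pi$, a non-adjacent pair in different rungs is the pair of ends of one of the odd paths

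$$a_1-c_1-b_1-b_2,\qquad c_1-a_1-a_2-c_2,\qquad a_1-t-x-b_3-b_2-c_2.$$

The remaining pairs of $W_i$ are $\{a_s^i,b_s^i\}$ for $s=1,2$. Choose $y\in L\cap S_s(i)$ and use

$$a_s^i-y-b_3^i-b_s^i.$$

*Vertices $d\in D_i$ and $d'\in D_j$ with $i\ne j$.* Choose $a\in A_i$ missing $d$, and $a'\in A_j$ missing $d'$. Use

$$d-a'-a-d'.$$

*A gap $\{x^j,b_s^i\}$.* Use

$$x^j-c_{3-s}^i-a_1^j-b_s^i.$$

**(c)** First contract each set $X_i$ that has two vertices in $H$, using Lemma 4.4(a). Call a piece *intact* if it now has eight vertices. It stays intact until a later step changes it. Proper induced subgraphs of $\Pi$ are Artemis graphs. So we have an assembly with the following properties:

- $|X_i|\le1$ for all $i$;
- every piece is intact or has an Artemis closure;
- every gap is a gap of $H$, between two original vertices.

We apply the following contractions for as long as possible. Each preserves these properties.

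1. *An intact piece has a vertex $b_s$, with $s\in\{1,2\}$, that lies in no gap.* The pair $\{a_s,b_s\}$ is even in $\Pi$, and we contract it by Lemma 4.4(b). The graph $\Pi/a_sb_s$ has only two triangles, which intersect, and its holes have length 4 or 6. So it is an Artemis graph.

2. *A piece is not intact, and both $A_i$ and $X_i$ are non-empty.* Apply Theorem 2.3 to the vertex $t$ of $\widehat W_i$. The resulting pair has one vertex in $A_i$ and one in $X_i$. We contract it by Lemma 4.4(b).

3. *A piece has $A_i=\emptyset$ and $X_i=\{x\}$, and $x$ lies in a gap $\{x,d\}$.* Then $N(d)\subseteq N(x)$. So the pair is even, and contracting it amounts to deleting $d$.

When the process stops, let $L$ be the set of vertices of $\bigcup_iX_i$ that lie in a gap. Since steps 2 and 3 do not apply, each of them lies in an intact piece. Since step 1 does not apply, $L$ meets $S_1(i)$ and $S_2(i)$ for every intact piece $W_i$. If $L$ were non-empty, it would be closed, with $V_L\subseteq V(H)$.

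So there is no gap, and hence no intact piece. Since step 2 does not apply, $Q=\bigcup_iQ_i$ is a clique. An odd hole, long antihole or prism has no clique cutset, so it would lie in some $Q\cup D_i$. Every vertex of $Q\setminus Q_i$ sees all other vertices of that set, so it would in fact lie in $W_i$. This is impossible.

The remaining graph is thus an Artemis graph, and it is contractile by Theorem 2.3. ∎

*Proof of Theorem 4.1.* The graph $G_n$ is $G(\sigma)$ for the plan with $X_i=\{x^i\}$ and $S_s(i)=\{x^{i+s}\}$. The only closed set is $\{x^1,\dots,x^n\}$. Apply Theorem 4.5. ∎

## 5. Recognition problems

Grenoble graphs can be recognized in polynomial time [15]. Conjecture 2.1 would have given the same for perfectly contractile graphs. The complexity of recognizing strict quasi-parity graphs is a question contributed by Maffray to the problem list [2].

**Theorem 5.1.** *Deciding whether a graph is perfectly contractile is coNP-hard. Deciding whether it is a strict quasi-parity graph is coNP-complete. Both statements hold even for Grenoble graphs.*

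*Proof.* Failure of strict quasi-parity is certified by a non-complete induced subgraph, together with an odd path in it for each non-adjacent pair. So the second problem is in coNP.

Let $f$ be an instance of 3-SAT with clauses $C_1,\dots,C_m$. We may assume that $m\ge2$ and that no clause contains two opposite literals. Define a plan with one index for each clause and one for each variable.

- For a clause $C_j$, put $X_{C_j}=\{y_j\}$. Let $S_1(C_j)$ be the set of literals of $C_j$, and let $S_2(C_j)=\{y_{j+1}\}$, with subscripts modulo $m$.
- For a variable $v$, put $X_v=\{v,\bar v\}$, $S_1(v)=\{y_1\}$ and $S_2(v)=\{y_2\}$.

If an assignment satisfies $f$, its true literals together with $y_1,\dots,y_m$ form a closed set.

Conversely, a closed set contains some $y_j$, and hence all of them. It therefore contains a literal of each clause. It contains no two opposite literals, so $f$ is satisfiable.

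The Grenoble graph $G(\sigma)$ can be built in polynomial time. By Theorem 4.5, it is perfectly contractile if $f$ is unsatisfiable, and it is not a strict quasi-parity graph if $f$ is satisfiable. ∎

Consequently, unless P = NP, Conjecture 2.1 cannot be repaired by excluding a further family of induced subgraphs that can be detected in polynomial time.

### Open questions

**Question 5.2.** The graph $G_3$ has 24 vertices and clique number 7. How small can these parameters be in a non-complete Grenoble graph with no even pair?

**Question 5.3.** The graphs $G_n$ contain many holes of length 4. Is every Grenoble graph without such a hole perfectly contractile? This is left open in [13].

**Question 5.4.** In $G_n$, the vertex $a_1^{i+1}$ sees and dominates $b_1^i$, so these two vertices form an even pair of the complement. Does every Grenoble graph on at least two vertices have an even pair in itself or in its complement?
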